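\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Log{Log}
\DeclareMathOperator\Ham{Ham}
\DeclareMathOperator\SU{SU}
\def\k{\mathfrak k}
\def\t{\mathfrak t}
\def\z{\mathfrak z}
\def\h{\mathfrak h}
\def\O{\mathcal O}
\def\W{\mathcal W}
\def\N{\mathcal N}
\def\R{\mathbb R}
\def\tK{\widetilde K}

\begin{document}

\title{Stable geodesics in compact Lie groups}
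\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the short paths, of any length, in a compact connected Lie group with a bi-invariant Finsler metric. The norm is not assumed to be smooth, strictly convex or symmetric. A path is the shortest one in its homotopy class if and only if it is a local minimum of the length, and for smooth paths the $C^\infty$ topology suffices. This happens exactly when its logarithmic derivatives have a common norming functional at which the path twists by at most $2\pi$. One further inequality for each element of the fundamental group decides whether the path is short. Larotonda and Miglioli had obtained a characterization for lengths up to the injectivity radius. As an application, we determine which Hamiltonian isotopies of a coadjoint orbit, among those induced by the group, minimize Hofer's length in their homotopy class.
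\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the shortest paths in a compact connected Lie group $K$, when lengths are measured with an $\Ad$-invariant norm on its Lie algebra $\k$. The norm may have faces and corners, and it only needs to be positively homogeneous. Standard examples are the unitarily invariant norms of matrices, and the pull-back of Hofer's norm by a Hamiltonian action of $K$. A path is \textit{short} if no path with the same endpoints has smaller length, and it is \textit{short in its class} if this holds among the paths homotopic to it. A path $\gamma$ is \textit{quasi-autonomous} if a single functional norms $\gamma_t^{-1}\dot\gamma_t$ for almost all $t$. For semi-simple $K$, Larotonda and Miglioli \cite[Theorem A]{lm} proved that short paths are quasi-autonomous, and that a quasi-autonomous path is short provided its length is at most the injectivity radius $R$ of the norm. This leaves undecided which of the longer quasi-autonomous paths are short. Our purpose is to decide it in all cases.

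\smallskip

The bound on the length is replaced by a bound on an angle. Assume that $\gamma_0=1$, and identify functionals with vectors by means of an invariant inner product. If $a\in\k$ is a common norming functional, then $\gamma$ stays in the centralizer $Z(a)$, and $\Ad_{\gamma_t}$ rotates the tangent space at $a$ to its adjoint orbit. The Weyl alcove of $Z(a)$ selects continuous determinations of the angles of this rotation, which start at $0$ and never decrease. The \textit{twist} $\tau_a(\gamma)$ is the largest of these angles at the final time (Definition \ref{twist}).

\smallskip

\textbf{Theorem A:} \textit{Let $K$ be a compact connected Lie group with a bi-invariant Finsler metric, and let $\gamma:[0,1]\to K$ be an absolutely continuous path with $\gamma_0=1$. The following are equivalent:
\begin{enumerate}
\item $\gamma$ is short in its class.
\item $\gamma$ is stable (Definition \ref{stable}). For smooth $\gamma$, this means that it is a local minimum of the length in the $C^\infty$ topology, with fixed endpoints.
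\item $\gamma$ is quasi-autonomous, and $\tau_a(\gamma)\le 2\pi$ for some common norming functional $a$.
\end{enumerate}}

\smallskip

For simply connected $K$ this describes all the short paths, and it shows that the length has no local minima other than the global ones. Condition (3) cannot be replaced by the absence of conjugate points: a short path may cross many of them, and be arbitrarily many times longer than $R$ (Example \ref{grass}).

For general $K$ the homotopy classes must be compared. Let $A$ be the closed fundamental alcove in a Cartan subalgebra $\t$, and let $\Lambda\subseteq\t$ be the kernel of the exponential map of $K$. The set $\Lambda\cap A$ is in bijection with $\pi_1(K)$, so it is finite if $K$ is semi-simple.

\smallskip

\textbf{Theorem B:} \textit{Let $K,\gamma$ be as above, and let $\xi\in A$ represent the conjugacy class of the endpoint of $\gamma$ in the universal cover of $K$. Then $\gamma$ is short if and only if it satisfies condition (3) of Theorem A and $\|\xi\|\le\|\xi-\lambda\|$ for all $\lambda\in\Lambda\cap A$.}

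\smallskip

Now let $K$ be semi-simple and act on a closed connected symplectic manifold $(M,\omega)$, in a Hamiltonian and almost effective way, with moment map $\mu$. For the pull-back of Hofer's norm we obtain a global version of \cite[Theorem B]{lm}. On coadjoint orbits it also holds when the competitors are arbitrary Hamiltonian isotopies.

\smallskip

\textbf{Theorem C:} \textit{A smooth path $\gamma$ in $K$ with $\gamma_0=1$ is short in its class if and only if its Hamiltonian has a fixed maximum $m^+$ and a fixed minimum $m^-$ such that $\tau_{\mu(m^+)-\mu(m^-)}(\gamma)\le2\pi$. If $M$ is a coadjoint orbit or a product of coadjoint orbits, this is also equivalent to each of the following properties of the induced path in $\Ham(M,\omega)$: it is a local minimum of Hofer's length in the $C^\infty$ topology; it minimizes Hofer's length in its homotopy class.}

\smallskip

Several earlier results are close to these. For Riemannian metrics, Theorem A is the coincidence of the cut locus with the first conjugate locus in a simply connected symmetric space, due to Crittenden \cite{crit}. For general invariant norms the local theory is due to Larotonda \cite{lar19}. The minimality of one-parameter groups is studied in \cite{alv,lm,lr}, and for quotients of the unitary group in \cite{lar26}. The short paths for the spectral and trace norms are studied in \cite{ags,mig}. In Hofer's geometry, quasi-autonomy and the role of the linearized flow at the fixed extrema go back to Bialy and Polterovich \cite{bp}, Ustilovsky \cite{ust} and Lalonde and McDuff \cite{lmc}; for geodesics with non-degenerate extrema see also \cite{sav}. We take the notion of stability from \cite{lmc}. The Hamiltonian part of Theorem C relies on a theorem of McDuff and Slimowitz \cite{ms}.

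The main step of the paper is the implication $(2)\Rightarrow(1)$ in Theorem A. The difficulty is that the length is not differentiable, and that there is a different second variation for each common norming functional. A variation shortens the path at second order only if it makes all of them negative at once. We find such a variation by folding the path into the alcove, in the manner of Bott and Samelson \cite{bs}, with rotations that are as small as possible.

\smallskip

The paper is arranged as follows. Section \ref{alcove} contains the preliminaries, and computes the least length in a homotopy class. In Section \ref{sectwist} we define the twist and compare it with conjugate points. In Section \ref{secvar} we obtain the second order condition satisfied by stable paths. Theorems A and B are proved in Section \ref{secmain}. In Section \ref{sechofer} we prove Theorem C, give examples, and discuss the questions raised in \cite[Remarks 5.24 and 5.25]{lm}.

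\section{Invariant norms and the Weyl alcove}\label{alcove}

Throughout, $K$ is a compact connected Lie group, and $\langle\cdot,\cdot\rangle$ is an $\Ad$-invariant inner product on $\k$ with Euclidean norm $|\cdot|$. The adjoint orbit of $x\in\k$ is $\O_x$, its stabilizer is the compact connected group $Z(x)$, and $\z(x)=\ker\ad x$. A \textit{path} is an absolutely continuous map $\gamma:[0,1]\to K$ with $\gamma_0=1$, and we always write $x_t=\gamma_t^{-1}\dot\gamma_t$. Homotopies fix the endpoints. A \textit{segment} is a path of the form $t\mapsto e^{ty}$.

\subsection{Norming functionals}

\begin{defn}
An invariant \textit{Finsler norm} is the support function
$$
\|x\|=\max_{a\in E}\langle a,x\rangle
$$
of an $\Ad$-invariant compact convex set $E\subseteq\k$ with $0$ in its interior. Thus $E$ is the unit ball of the dual norm. The \textit{norming functionals} of $x$ are the elements of
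$$
F_x=\{a\in E:\langle a,x\rangle=\|x\|\},
$$
and the length of a path is $L(\gamma)=\int_0^1\|x_t\|\,dt$.
\end{defn}

\begin{rem}[Degenerate norms]\label{degenerate}
The hypothesis that $0$ is interior to $E$ is not used in the proof of Theorem A, nor in any of the results leading to it. They all hold for the support function of any non-empty invariant compact convex set. We will need this for $E=\conv\O_a$.
\end{rem}

The set $F_x$ is the subdifferential of the norm at $x$, so by \cite[Theorem 23.4]{rock}
\begin{equation}\label{dirder}
\lim_{s\to0^+}\frac{\|x+sw\|-\|x\|}{s}=\max_{a\in F_x}\langle a,w\rangle .
\end{equation}
If $a\in F_x$ and $v\in\k$, the function $s\mapsto\langle e^{s\ad v}a,x\rangle$ has a maximum at $s=0$. Its first two derivatives give the well-known relations
\begin{equation}\label{gauss}
[a,x]=0,\qquad \langle[a,v],[x,v]\rangle\ge0\quad\text{for all }v\in\k .
\end{equation}

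\subsection{Principal logarithms}

Let $\tK$ be the universal cover of $K$, which is the product of a vector group and a compact simply connected group. Unless stated otherwise, paths are lifted to $\tK$ and exponentials are taken there. Two paths are then homotopic if and only if they have the same endpoint. The group $K$ acts on $\tK$ by conjugation. The stabilizer of $g\in\tK$ is denoted by $Z(g)\subseteq K$, and its Lie algebra is $\z(g)=\ker(\Ad_g-1)$.

Fix a Cartan subalgebra $\t$, with Weyl group $\W$ and positive roots $\Delta_+$. The roots are real, so that the non-zero eigenvalues of $\ad y$ for $y\in\t$ are among the numbers $\pm i\alpha(y)$. The reflection in $\alpha$ is $s_\alpha y=y-\alpha(y)\alpha^\vee$, and the alcove is
$$
A=\{y\in\t:0\le\alpha(y)\le2\pi\text{ for all }\alpha\in\Delta_+\}.
$$
We will use three classical facts \cite[Chapter IX, \S\S4--5]{bou}:
\begin{itemize}
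\item[-] each $g\in\tK$ is conjugate to $e^\xi$ for exactly one $\xi=\xi(g)\in A$;
\item[-] $Z(g)$ is connected for every $g\in\tK$;
\item[-] $e^{2\pi\alpha^\vee}=1$ for every root $\alpha$.
\end{itemize}

\begin{defn}
Let $\rho(y)$ be the spectral radius of $\ad y$. The set of \textit{principal logarithms} of $g\in\tK$ is
$$
\Log(g)=\{y\in\k:e^y=g,\ \rho(y)\le2\pi\}.
$$
\end{defn}

We have $\rho(y)\le2\pi$ exactly when $\O_y$ meets $A$. Therefore $\Log(g)$ is a single $Z(g)$-orbit, contained in $\O_{\xi(g)}$. In particular $\Log(1)=\{0\}$.

\begin{lem}[Slices]\label{slice}
Let $g\in\tK$. The $Z(g)$-equivariant map $(m,\zeta)\mapsto e^mge^\zeta e^{-m}$ is a diffeomorphism from a small ball around $0$ in $\z(g)^\perp\oplus\z(g)$ onto a neighbourhood $U_g$ of $g$. The ball can be chosen so that, for each $\zeta\in\z(g)$ in it,
\begin{enumerate}
\item there exists $y\in\Log(g)$ with $y+\zeta\in\Log(ge^\zeta)$;
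\item $\xi(ge^\zeta)-\xi(g)\in\O_\zeta$.
\end{enumerate}
\end{lem}
\begin{proof}
The differential at $0$, translated to the identity, is
\begin{equation}\label{dslice}
(m,\zeta)\mapsto(\Ad_g^{-1}-1)m+\zeta ,
\end{equation}
and it is invertible. This proves the first assertion. For the others we can assume that $g=e^\xi$ with $\xi\in A$. The roots of $Z(g)$ are those with $\alpha(\xi)\in\{0,\pm2\pi\}$. Near $\xi$ the alcove coincides with $\xi+C$, where $C\subseteq\t$ is the cone defined by the following conditions for $\alpha\in\Delta_+$: $\alpha\ge0$ if $\alpha(\xi)=0$, and $\alpha\le0$ if $\alpha(\xi)=2\pi$. This cone is a closed Weyl chamber of $Z(g)$, namely the one that contains $\xi'-\xi$ for $\xi'$ interior to $A$. Hence $\zeta=\Ad_k\zeta'$ with $k\in Z(g)$ and $\zeta'\in C$. If $|\zeta|$ is small then $\xi+\zeta'\in A$, and $ge^\zeta=ke^{\xi+\zeta'}k^{-1}$. So $\xi(ge^\zeta)=\xi+\zeta'$, and we can take $y=\Ad_k\xi$.
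\end{proof}

The next proposition is of a familiar kind, and we claim no novelty for it; compare with \cite{alv}, \cite[Theorem 5.19]{lm} and the convexity argument of \cite{kbg}.

\begin{prop}\label{proj}
For any path $\gamma$, the curve $\xi_t=\xi(\gamma_t)$ is absolutely continuous, and $\dot\xi_t\in\conv\O_{x_t}$ for almost all $t$. The least length in the homotopy class of $\gamma$ is $\|\xi_1\|$, and it is attained by the segment $e^{ty}$ for any $y\in\Log(\gamma_1)$.
\end{prop}
\begin{proof}
Let $g\in\tK$, and let $P$ be the orthogonal projection onto $\z(g)$. By \eqref{dslice}, the coordinate $\zeta$ of $ge^v$ is $Pv+O(|v|^2)$. By Lemma \ref{slice}(2), the map $\xi$ has pointwise Lipschitz constant at most $1$ at every point, for the Riemannian metric. Thus it is Lipschitz, and $\xi_t$ is absolutely continuous. If $\gamma$ and $\xi_t$ are both differentiable at $t$, the same two facts with $g=\gamma_t$ show that $\dot\xi_t\in\O_{Px_t}$. Moreover
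$$
Px_t=\lim_{N\to\infty}\frac1N\sum_{j=1}^N\Ad_g^jx_t\in\conv\O_{x_t}.
$$
This proves the first assertion. It follows that $\|\xi_1\|\le\int_0^1\|\dot\xi_t\|dt\le L(\gamma)$. The same bound holds for every path homotopic to $\gamma$, and the segment $e^{ty}$ has length $\|y\|=\|\xi_1\|$.
\end{proof}

\section{Quasi-autonomous paths and their twist}\label{sectwist}

The set of \textit{common norming functionals} of a path $\gamma$ is
$$
F(\gamma)=\{a\in E:a\in F_{x_t}\text{ for almost all }t\}=\Big\{a\in E:\int_0^1\langle a,x_t\rangle dt=L(\gamma)\Big\}.
$$
It is compact and convex, and $\gamma$ is quasi-autonomous when it is non-empty. If $a\in F(\gamma)$, then $\frac d{dt}\Ad_{\gamma_t}a=\Ad_{\gamma_t}[x_t,a]=0$ by \eqref{gauss}. Hence $\gamma$ is a path in $Z(a)$, and we can apply Section \ref{alcove} to this group and to the restriction of the norm.

\begin{defn}[Twist]\label{twist}
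Let $a\in F(\gamma)$, and choose $\t$ and $\Delta_+$ so that $a$ lies in the closed positive chamber. The alcove of $Z(a)$ is
$$
A_a=\{y\in\t:0\le\alpha(y)\le2\pi\text{ for all }\alpha\in\Delta_+\text{ with }\alpha(a)=0\}.
$$
Lift $\gamma$ to the universal cover of $Z(a)$, and let $y_t\in A_a$ represent the conjugacy class of $\gamma_t$ in that group. The \textit{angles} of $\gamma$ at $a$ are the functions $\vartheta_\alpha(t)=\alpha(y_t)$, for the roots with $\alpha(a)>0$. The \textit{twist} is
$$
\tau_a(\gamma)=\max_{\alpha(a)>0}\vartheta_\alpha(1),
$$
with $\tau_a(\gamma)=0$ if $a$ is central.
\end{defn}

The numbers $e^{\pm i\vartheta_\alpha(t)}$ are the eigenvalues of $\Ad_{\gamma_t}$ on $\z(a)^\perp=T_a\O_a$. Different choices of $\t$ and $\Delta_+$ are conjugate under $Z(a)$, so they give the same twist. We say that $a$ is \textit{non-degenerate} if $\ad x_t$ is invertible on $\z(a)^\perp$ for almost all $t$.

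\begin{prop}\label{angles}
Let $a\in F(\gamma)$.
\begin{enumerate}
\item The angles are continuous, start at $0$ and are non-decreasing. They are strictly increasing if $a$ is non-degenerate.
\item $\gamma$ is homotopic in $Z(a)$ to a segment $e^{ty}$, with $y$ conjugate to $y_1$ under $Z(a)$, and $L(\gamma)=\langle a,y\rangle=\|y\|$.
\item $\tau_a(\gamma)\le2\pi$ if and only if $\rho(y)\le2\pi$, and in this case $\gamma$ is short in its class.
\end{enumerate}
\end{prop}
\begin{proof}
For $x\in\z(a)$ consider the quadratic form $S_x(v)=\langle[a,v],[x,v]\rangle$ on $\z(a)^\perp$. The set of $x$ with $S_x\ge0$ is convex and $Z(a)$-invariant, and by \eqref{gauss} it contains almost all the $x_t$. By Proposition \ref{proj} for $Z(a)$, it contains almost all the $\dot y_t$. For $x\in\t$ the eigenvalues of $S_x$ are the numbers $\alpha(a)\alpha(x)$, therefore $\dot\vartheta_\alpha\ge0$. In the non-degenerate case the same argument applies to the set where $S_x$ is positive definite.

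For (2), let $y$ be a principal logarithm of $\gamma_1$ in the universal cover of $Z(a)$. The functional $\langle a,\cdot\rangle$ vanishes on $[\z(a),\z(a)]$, so it integrates to a homomorphism from that cover to $\R$. Hence
$$
L(\gamma)=\int_0^1\langle a,x_t\rangle dt=\langle a,y\rangle\le\|y\|\le L(\gamma),
$$
where the last inequality is Proposition \ref{proj} for $Z(a)$.

The equivalence in (3) follows from (1) and the definition of $A_a$. If $\rho(y)\le2\pi$, then $y$ is also a principal logarithm of $\gamma_1$ in $\tK$, and we conclude by (2) and Proposition \ref{proj}.
\end{proof}

Call $s\in(0,1]$ a \textit{conjugate time} at $a$ if there exists $v\in\z(a)^\perp$ such that $t\mapsto\Ad_{\gamma_t}v$, $t\in[0,s]$, is a non-constant closed curve.

\begin{cor}[Conjugate times]\label{jacobi}
If there are no conjugate times at $a$ in $(0,1)$, then $\tau_a(\gamma)\le2\pi$. The converse holds if $a$ is non-degenerate.
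\end{cor}
\begin{proof}
Assume that $\tau_a(\gamma)>2\pi$, and let $s<1$ be the first time at which some angle equals $2\pi$. For $t<s$ close to $s$, the angles that vanish at $s$ also vanish at $t$, and the others lie in $(0,2\pi)$. So $\Ad_{\gamma_s}$ has a larger fixed space in $\z(a)^\perp$ than $\Ad_{\gamma_t}$, and $s$ is a conjugate time. If $a$ is non-degenerate and $\tau_a(\gamma)\le2\pi$, then all the angles lie in $(0,2\pi)$ for $0<t<1$.
\end{proof}

\section{Stability and the second variation}\label{secvar}

\begin{defn}[Stable paths]\label{stable}
For $u,w\in C^\infty([0,1],\k)$, let $\gamma^{u,w}$ be the path with logarithmic derivative $e^{\ad u_t}x_t+w_t$. We say that $\gamma$ is \textit{stable} if there is a $C^\infty$-neighbourhood of $(0,0)$ such that $L(\gamma^{u,w})\ge L(\gamma)$ for all $(u,w)$ in it with $\gamma^{u,w}_1=\gamma_1$.
\end{defn}

If $\gamma$ is smooth, the paths $\gamma^{u,w}$ with $(u,w)$ small are just the smooth paths that are $C^\infty$-close to $\gamma$, so this is the notion stated in Theorem A. In general, a path that is short in its class is stable, because uniformly close paths with the same endpoints are homotopic.

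The parameter $u$ changes the path without changing its length. We use $w$ to restore the endpoint, and we begin by computing the cost of this. Variations of this type, and second order conditions with several multipliers, are standard in optimal control (see \cite[Chapter 20]{as}). For $w\in L^1([0,1],\k)$ set
$$
J(w)=\int_0^1\Ad_{\gamma_t}w_t\,dt,\qquad D(w)=\int_0^1\max_{a\in F_{x_t}}\langle a,w_t\rangle\,dt .
$$
The functional $D$ is sublinear and continuous on $L^1$. The linear map $J$ sends the smooth functions onto $\k$, since a vector $c$ orthogonal to their image satisfies $\Ad_{\gamma_t}^{-1}c=0$.

\begin{lem}\label{duality}
Let $v\in\k$ be such that $\langle a,v\rangle<0$ for all $a\in F(\gamma)$ (this is no condition if $F(\gamma)$ is empty). Then there exists a smooth $w$ with $J(w)=v$ and $D(w)<0$.
\end{lem}
\begin{proof}
If some smooth $w_0$ has $J(w_0)=0$ and $D(w_0)<0$, add a large multiple of $w_0$ to any smooth solution of $J(w)=v$. Otherwise
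$$
\Phi(v')=\inf\{D(w):w\text{ smooth},\ J(w)=v'\}
$$
is a finite sublinear function on $\k$. By the Hahn-Banach theorem there exists $c\in\k$ with $\langle c,\cdot\rangle\le\Phi$ and $\langle c,v\rangle=\Phi(v)$. Let $c_t=\Ad_{\gamma_t}^{-1}c$. Then $\int_0^1\langle c_t,w_t\rangle dt\le D(w)$ for all smooth $w$, and by density for all $w\in L^1$. Taking for $w$ the characteristic function of a measurable set times a vector in a countable dense subset of $\k$, we obtain $c_t\in F_{x_t}$ for almost all $t$. By \eqref{gauss}, $\dot c_t=-[x_t,c_t]=0$. Thus $c\in F(\gamma)$, and $\Phi(v)=\langle c,v\rangle<0$.
\end{proof}

\begin{defn}[Second variation]
For $u\in L^\infty([0,1],\k)$ let
$$
B_u(t)=\int_0^t\Ad_{\gamma_s}[u_s,x_s]\,ds,\qquad \N=\{u\in L^\infty:B_u(1)=0\}.
$$
For $u,u'\in\N$ and $a\in F(\gamma)$ define
\begin{align*}
q(u)&=\frac12\int_0^1\big(\Ad_{\gamma}[u,[u,x]]+[B_u,\dot B_u]\big)\,dt,\\
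Q_a(u,u')&=-\int_0^1\big\langle[a,\Ad_\gamma u+B_u],\dot B_{u'}\big\rangle\,dt .
\end{align*}
\end{defn}

Since $\Ad_{\gamma_t}a=a$, we have
$$
-Q_a(u,u')=\int_0^1\langle a,[u,[u',x]]\rangle\,dt+\int_0^1\langle a,[B_u,\dot B_{u'}]\rangle\,dt .
$$
The first integral is symmetric in $u,u'$, by Jacobi's identity and $[a,x_t]=0$. The second one is symmetric by integration by parts. Thus $Q_a$ is a symmetric bilinear form on $\N$, it depends linearly on $a$, and
\begin{equation}\label{Qq}
Q_a(u,u)=-2\langle a,q(u)\rangle .
\end{equation}

\begin{prop}\label{second}
If $\gamma$ is stable, then for each $u\in\N$ there exists $a\in F(\gamma)$ with $Q_a(u,u)\ge0$. In particular, taking $u=0$, $\gamma$ is quasi-autonomous.
\end{prop}
\begin{proof}
Assume that the conclusion fails for some $u\in\N$. By \eqref{Qq}, $\langle a,q(u)\rangle>0$ for all $a\in F(\gamma)$.

We can assume that $u$ is smooth. Indeed, take smooth and uniformly bounded $u_n$ converging to $u$ almost everywhere, so that $B_{u_n}(1)\to0$. The linear map $u'\mapsto B_{u'}(1)$, restricted to smooth functions, has a linear right inverse $\sigma$ defined on its finite dimensional image. Then $u_n'=u_n-\sigma(B_{u_n}(1))$ is a smooth element of $\N$, and $q(u_n')\to q(u)$ by dominated convergence. As $F(\gamma)$ is compact, we can replace $u$ with $u_n'$ for large $n$.

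By Lemma \ref{duality} there is a smooth $w$ with $J(w)=-q(u)$ and $D(w)<0$. Let $V$ be a space of smooth functions which $J$ maps isomorphically onto $\k$. For $s\in\R$ and $r\in V$ consider the path $\gamma^{su,\,s^2w+r}$. Let $x^{s,r}$ be its logarithmic derivative, and let $\eta_t=\gamma_t^{su,\,s^2w+r}\gamma_t^{-1}$. Then
$$
\eta^{-1}\dot\eta=\Ad_\gamma(x^{s,r}-x).
$$
For small $(s,r)$ we can write $\eta_t=e^{\Omega_t(s,r)}$, where $\Omega_1$ is smooth in $(s,r)$. Its differential with respect to $r$ at $(0,0)$ is $J|_V$. For $r=0$ we have, in $L^1$,
$$
\eta^{-1}\dot\eta=s\dot B_u+s^2\Ad_\gamma\big(\tfrac12[u,[u,x]]+w\big)+O(s^3).
$$
Since $\eta^{-1}\dot\eta=\dot\Omega-\frac12[\Omega,\dot\Omega]+O(|\Omega|^2|\dot\Omega|)$, integration gives
$$
\Omega_1(s,0)=sB_u(1)+s^2\big(q(u)+J(w)\big)+O(s^3)=O(s^3).
$$
By the implicit function theorem there exists $r(s)=O(s^3)$ in $V$ with $\Omega_1(s,r(s))=0$. The corresponding path $\gamma^s$ has the same endpoint as $\gamma$. By the invariance of the norm, \eqref{dirder} and dominated convergence,
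\begin{align*}
L(\gamma^s)&=\int_0^1\|x+e^{-s\ad u}(s^2w+r(s))\|\,dt\\
&=\int_0^1\|x+s^2w\|\,dt+O(s^3)=L(\gamma)+s^2D(w)+o(s^2).
\end{align*}
So $L(\gamma^s)<L(\gamma)$ for small $s\ne0$. As $(su,s^2w+r(s))\to(0,0)$ in $C^\infty$, the path $\gamma$ is not stable.
\end{proof}

\section{Characterization of all short paths}\label{secmain}

\subsection{Folding a path into the alcove}

For a partition $0=t_0<t_1<\dots<t_n=1$ we write $I_j=[t_{j-1},t_j]$, and we consider the compact groups $H_j=\bigcap_{t\in I_j}Z(\gamma_t)$, with Lie algebras
$$
\h_j=\{p\in\k:\Ad_{\gamma_t}p=p\text{ for all }t\in I_j\}.
$$
The following lemma does not involve the norm. It attaches principal logarithms to the two ends of each piece of the path, and matches them at the division points by rotations. The last condition is obtained by taking these rotations as small as possible.

\begin{lem}[Folding]\label{fold}
For any path $\gamma$ there exist a partition, vectors $y_j^-\in\Log(\gamma_{t_{j-1}})$ and $y_j^+\in\Log(\gamma_{t_j})$ for $1\le j\le n$, and vectors $\nu_j\in\z(\gamma_{t_j})$ for $1\le j<n$, such that
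\begin{itemize}
\item[(a)] $\int_{I_j}\langle p,x_t\rangle\,dt=\langle p,y_j^+-y_j^-\rangle$ for all $p\in\h_j$;
\item[(b)] $e^{\ad\nu_j}y_j^+=y_{j+1}^-$;
\item[(c)] $\nu=(\nu_j)_{j<n}$ is orthogonal to $\mathcal D=\{(d_{j+1}-d_j)_{j<n}:d_1\in\h_1,\dots,d_n\in\h_n\}$.
\end{itemize}
\end{lem}
\begin{proof}
By compactness there is a partition in which each interval $I$ contains a point $s$ with $\gamma(I)\subseteq U_{\gamma_s}$, the neighbourhood of Lemma \ref{slice}. Adding these points to the partition, we can assume that $s$ is an endpoint of $I$.

Fix $j$, let $s$ be this endpoint of $I_j$ and let $s'$ be the other one. With $g=\gamma_s$, write
$$
\gamma_t=e^{m_t}ge^{\zeta_t}e^{-m_t},\qquad t\in I_j,
$$
where $m_s=\zeta_s=0$. Let $p\in\h_j$. The one-parameter group generated by $p$ lies in $Z(g)$ and fixes each $\gamma_t$, $t\in I_j$. As the chart is equivariant and injective, $[p,m_t]=[p,\zeta_t]=0$. Now, for curves in the stabilizer of $p$, the pairing of $p$ with the logarithmic derivative is additive under pointwise products. So the contributions of $e^{m_t}$ and $e^{-m_t}$ cancel, and
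$$
\langle p,x_t\rangle=\Big\langle p,\int_0^1e^{-r\ad\zeta_t}\dot\zeta_t\,dr\Big\rangle=\langle p,\dot\zeta_t\rangle .
$$
By Lemma \ref{slice}(1) there is $y\in\Log(\gamma_s)$ such that $y'=e^{\ad m_{s'}}(y+\zeta_{s'})\in\Log(\gamma_{s'})$. These two vectors do not depend on $p$, and
$$
\int_s^{s'}\langle p,x_t\rangle\,dt=\langle p,\zeta_{s'}\rangle=\langle p,y'-y\rangle .
$$
Taking $y,y'$ as $y_j^\pm$, in the appropriate order, we obtain (a).

Let $\mathcal Z=\prod_{j<n}Z(\gamma_{t_j})$. It is a compact connected group, and we give it the bi-invariant Riemannian distance $d$ induced by the inner product. Let $\mathcal S$ be the set of $z\in\mathcal Z$ for which there exist principal logarithms $y_j^\pm$ satisfying (a) and $\Ad_{z_j}y_j^+=y_{j+1}^-$ for all $j<n$. This set is compact. It is non-empty because $\Log(\gamma_{t_j})$ is a single $Z(\gamma_{t_j})$-orbit.

The group $H=\prod_jH_j$ acts isometrically on $\mathcal Z$ by $(h\cdot z)_j=h_{j+1}z_jh_j^{-1}$. It preserves $\mathcal S$: the vectors $\Ad_{h_j}y_j^\pm$ are again principal logarithms, and they satisfy (a) because $h_j$ preserves $\h_j$ and fixes $x_t$ for almost all $t\in I_j$. Choose $z\in\mathcal S$ closest to $1$, and write $z=\exp\nu$ with $|\nu|=d(1,z)$. Then (a) and (b) hold for the corresponding $y_j^\pm$. For $h\in H$,
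$$
d(h\cdot1,z)=d(1,h^{-1}\cdot z)\ge d(1,z).
$$
So $\exp(t\nu)$ is a shortest geodesic from the orbit $H\cdot1$ to $z$, and it must be orthogonal to this orbit at $1$. The tangent space to the orbit is $\mathcal D$, which proves (c).
\end{proof}

\subsection{Paths that are short in their class}

The next theorem contains Theorem A. It also shows that the second order necessary condition is already sufficient for global minimality.

\begin{thm}\label{main}
For a path $\gamma$ in $K$ the following are equivalent:
\begin{enumerate}
\item $\gamma$ is short in its class.
\item $\gamma$ is stable.
\item There exists $a\in F(\gamma)$ with $\tau_a(\gamma)\le2\pi$.
\item For each $u\in\N$ there exists $a\in F(\gamma)$ with $Q_a(u,u)\ge0$.
\end{enumerate}
Moreover, the functional in (3) can be chosen among the extreme points of $E$.
\end{thm}
\begin{proof}
We already know that $(1)\Rightarrow(2)\Rightarrow(4)$ and $(3)\Rightarrow(1)$, by Propositions \ref{second} and \ref{angles}.

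\smallskip

$(4)\Rightarrow(1)$. Take the data of Lemma \ref{fold}. Let $u$ be the step function equal to $u_j$ on $I_j$, where $u_n=0$ and $u_{j+1}-u_j=\nu_j$. The function $u_t-\Ad_{\gamma_t}u_t$ is continuous, because $\Ad_{\gamma_{t_j}}\nu_j=\nu_j$. It vanishes at $t=0$ and at $t=1$, and its derivative is $\Ad_\gamma[u,x]$. Therefore $B_u=u-\Ad_\gamma u$ and $u\in\N$. For $a\in F(\gamma)$ and $u'\in\N$, summation by parts gives
\begin{equation}\label{Qstep}
Q_a(u,u')=-\int_0^1\langle[a,u],\dot B_{u'}\rangle\,dt=\sum_{j<n}\langle[a,\nu_j],B_{u'}(t_j)\rangle .
\end{equation}
We have $[a,\nu_j]\in\z(\gamma_{t_j})$, while $B_u(t_j)=(1-\Ad_{\gamma_{t_j}})u_j$ is orthogonal to $\z(\gamma_{t_j})$. Hence $Q_a(u,u)=0$ for all $a\in F(\gamma)$.

We claim that $Q_a(u,\cdot)$ vanishes on $\N$ for some $a\in F(\gamma)$. As $u'$ ranges over $\N$, the expressions \eqref{Qstep} form a vector space of linear functionals of $a\in\k$. If the claim is false, the compact convex set $F(\gamma)$ misses the annihilator of this space. By separation, there exists $u'\in\N$ with $Q_a(u,u')<0$ for all $a\in F(\gamma)$. For small $\varepsilon>0$ we then have
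$$
Q_a(u+\varepsilon u',u+\varepsilon u')=2\varepsilon Q_a(u,u')+\varepsilon^2Q_a(u',u')<0
$$
for all $a\in F(\gamma)$, contradicting (4). This proves the claim, and we fix such an $a$.

The functional $u'\mapsto\int_0^1\langle[a,u],\dot B_{u'}\rangle dt$ on $L^\infty$ vanishes on the kernel of $u'\mapsto B_{u'}(1)$. So it equals $\langle c,B_{u'}(1)\rangle$ for some $c\in\k$. Setting $d_j=[a,u_j]-c$, this reads
$$
\sum_{j=1}^n\int_{I_j}\langle\Ad_{\gamma_t}^{-1}d_j,[u'_t,x_t]\rangle\,dt=0\qquad\text{for all }u'\in L^\infty .
$$
Thus $[x_t,\Ad_{\gamma_t}^{-1}d_j]=0$ almost everywhere on $I_j$, which means that $\Ad_{\gamma_t}^{-1}d_j$ is constant there. Since $\gamma_0=1$, we obtain $d_1\in\h_1$. If $d_j\in\h_j$, then $d_{j+1}=d_j+[a,\nu_j]$ is fixed by $\Ad_{\gamma_{t_j}}$, and so $d_{j+1}\in\h_{j+1}$. By induction,
$$
([a,\nu_j])_{j<n}=(d_{j+1}-d_j)_{j<n}\in\mathcal D .
$$
On the other hand, $a$ belongs to each of the subalgebras $\h_j$. So the skew-adjoint operator $\ad a$, acting on each coordinate, preserves $\mathcal D$ and $\mathcal D^\perp$. By (c), $([a,\nu_j])_{j<n}$ also lies in $\mathcal D^\perp$. Therefore $[a,\nu_j]=0$ for all $j$, and (b) gives $\langle a,y_j^+\rangle=\langle a,y_{j+1}^-\rangle$. Since $y_1^-=0$, we conclude from (a) that
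$$
L(\gamma)=\int_0^1\langle a,x_t\rangle\,dt=\sum_{j=1}^n\langle a,y_j^+-y_j^-\rangle=\langle a,y_n^+\rangle\le\|y_n^+\| .
$$
As $y_n^+\in\Log(\gamma_1)$, Proposition \ref{proj} shows that $\gamma$ is short in its class.

\smallskip

$(1)\Rightarrow(3)$. Let $\xi=\xi(\gamma_1)$ and $\ell=L(\gamma)=\|\xi\|$. Choose an extreme point $a_0$ of $E$ that norms $\xi$, and let $h$ be the support function of $\conv\O_{a_0}$, so that $h\le\|\cdot\|$. By Proposition \ref{proj} for $h$ (see Remark \ref{degenerate}),
$$
\ell=h(\xi)\le\int_0^1h(x_t)\,dt\le\ell .
$$
Hence $h(x_t)=\|x_t\|$ almost everywhere, and $\gamma$ is short in its class for $h$. By Proposition \ref{second} for $h$, the maximum of $\langle\cdot,\int_0^1x_tdt\rangle$ on $\conv\O_{a_0}$ equals $\ell$. It is attained at some $a\in\O_{a_0}$. This $a$ is an extreme point of $E$, and it is a common norming functional of $\gamma$ both for $h$ and for $\|\cdot\|$.

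Let $y$ be given by Proposition \ref{angles}(2). Conjugating by an element of $Z(a)$, we can assume that $a,y\in\t$. Then $e^y=\gamma_1$ and $\langle a,y\rangle=h(y)=\ell$. Suppose that $\alpha(y)>2\pi$ for some root $\alpha$, and let
$$
y'=y-2\pi\alpha^\vee=(1-\varepsilon)y+\varepsilon s_\alpha y,\qquad \varepsilon=\frac{2\pi}{\alpha(y)}\in(0,1).
$$
Since $e^{y'}=\gamma_1$, we have $h(y')\ge\ell$. By Kostant's convexity theorem, $h(y')=\langle b,y'\rangle$ for some $b\in\W a$. Both $\langle b,y\rangle$ and $\langle b,s_\alpha y\rangle$ are at most $h(y)=\ell$, so both are equal to $\ell$. It follows that $\alpha(b)=0$, and that $b$ maximizes $\langle\cdot,y\rangle$ on $\W a$, just as $a$ does. The maximizers of $\langle\cdot,y\rangle$ on a Weyl group orbit form a single orbit of the stabilizer of $y$ (the rearrangement inequality, recalled in \cite[Section 6.4]{lm}). So $b=wa$ for some $w\in\W$ with $wy=y$. The root $\beta=\alpha\circ w$ then satisfies $\beta(a)=0$ and $\beta(y)>2\pi$. This is impossible, because $y$ is a principal logarithm for $Z(a)$. Therefore $\rho(y)\le2\pi$, that is $\tau_a(\gamma)\le2\pi$.
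\end{proof}

\subsection{Comparing the homotopy classes}

\begin{proof}[Proof of Theorem B]
The kernel of $\tK\to K$ is central. Hence each of its elements is $e^\lambda$ for exactly one $\lambda\in A$, and the $\lambda$ so obtained are those of $\Lambda\cap A$. After a conjugation we can assume that $\gamma_1=e^\xi$. The homotopy classes of paths in $K$ with the same endpoints as $\gamma$ then correspond to the points $e^{\xi-\lambda}\in\tK$, for $\lambda\in\Lambda\cap A$. Since $\alpha(\xi)$ and $\alpha(\lambda)$ lie in $[0,2\pi]$ for all $\alpha\in\Delta_+$, we have $\rho(\xi-\lambda)\le2\pi$. By Proposition \ref{proj}, the least length in the class of $e^{\xi-\lambda}$ is $\|\xi-\lambda\|$. So $\gamma$ is short if and only if it is short in its class and $\|\xi\|\le\|\xi-\lambda\|$ for all these $\lambda$. Now apply Theorem \ref{main}.
\end{proof}

\begin{rem}[Lengths up to the injectivity radius]
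Theorem A of \cite{lm} is recovered as follows. Let $R$ be the largest number such that the exponential map of $K$ is a diffeomorphism on $\{\|y\|<R\}$. Let $a\in F(\gamma)$ and $L(\gamma)<R$. The vector $y$ of Proposition \ref{angles} has $\|y\|<R$, so the differential of the exponential map is invertible along $[0,1]y$, and $\rho(y)<2\pi$. Thus $\tau_a(\gamma)<2\pi$ and $\xi\in\O_y$. By injectivity, $\|\xi-\lambda\|\ge R$ for all non-zero $\lambda\in\Lambda$, so $\gamma$ is short. The case $L(\gamma)=R$ follows by continuity.
\end{rem}

\section{Hofer's metric and examples}\label{sechofer}

\subsection{Hamiltonian actions}

Let $K$, $M$ and $\mu:M\to\k$ be as in Theorem C, and write $\mu^y=\langle\mu,y\rangle$. A smooth path $\gamma$ induces a Hamiltonian isotopy $\phi$ of $M$, generated by $\mu^{\dot\gamma_t\gamma_t^{-1}}$. Hofer's length of $\phi$ is the length of $\gamma$ for the norm
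$$
\|y\|=\max_M\mu^y-\min_M\mu^y,
$$
whose dual ball is $E=\conv(\mu(M)-\mu(M))$; see \cite[Section 3]{lm}. We will use the following result.

\begin{thm}[McDuff and Slimowitz {\cite[Theorem 1.4]{ms}}]\label{slow}
Let $H$ be an autonomous Hamiltonian on a closed symplectic manifold. Assume that its flow has no non-constant contractible periodic orbit of period less than $1$, and that its linearized flows at the critical points have no non-constant periodic orbit of period less than $1$. Then the flow of $H$ on $[0,1]$ minimizes Hofer's length in its homotopy class.
\end{thm}

\begin{proof}[Proof of Theorem C]
A functional that norms all the left logarithmic derivatives of $\gamma$, or all the right ones, is fixed by $\Ad_{\gamma_t}$, by \eqref{gauss}. So it norms both. Therefore $\mu(m^+)-\mu(m^-)$ belongs to $F(\gamma)$ if and only if $m^+$ is a maximum and $m^-$ is a minimum of the Hamiltonian for all $t$. Every extreme point of $E$ has the form $\mu(m^+)-\mu(m^-)$, so the first assertion follows from Theorem \ref{main}.

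If $\phi$ minimizes Hofer's length in its homotopy class, then it is a local minimum. If it is a local minimum, then $\gamma$ is stable, and by Theorem \ref{main} it is short in its class. Finally, assume that $\gamma$ is short in its class and that $M$ is a product of $r$ orbits. Let $y\in\Log(\gamma_1)$. Then $\phi$ is homotopic to the flow of $\mu^y$, and both have length $\|y\|$. This flow, and its linearizations at the fixed points, are restrictions of the linear flow $e^{t\ad y}$ on $\k^r$. Since $\rho(y)\le2\pi$, the linear flow has no non-constant periodic orbit of period less than $1$, and Theorem \ref{slow} applies.
\end{proof}

\begin{rem}
The proof shows, for every $M$, that the twist condition is necessary for $\phi$ to be a local minimum in $\Ham(M,\omega)$. It does not imply minimality there for every $M$. For instance, let $\SU(2)$ act on $\mathbb{CP}^2$ through its irreducible representation of dimension three. A short segment from $1$ to $-1$ induces a non-constant loop in $\SU(3)$, which is contractible. Note also that Theorem C only compares homotopic paths in $\Ham(M,\omega)$; we make no claim about the other homotopy classes.
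\end{rem}

\subsection{Unitary groups}

\begin{ex}[The twist for matrices]\label{matrices}
Let $K$ be $\mathrm U(n)$ or $\SU(n)$, with $\langle x,y\rangle=-\tr(xy)$. Let $a\in F(\gamma)$ be non-central, and let $V_1,\dots,V_r$ be the eigenspaces of $-ia$, ordered by decreasing eigenvalues. The path $\gamma$ preserves each of them. On a block of dimension $m$ its eigenvalues can be written in a unique way as $e^{i\theta_1(t)},\dots,e^{i\theta_m(t)}$, with continuous functions that start at $0$ and satisfy
$$
\theta_1\ge\dots\ge\theta_m\ge\theta_1-2\pi .
$$
Then $\tau_a(\gamma)$ is the largest angle on $V_1$ minus the smallest angle on $V_r$, at $t=1$.
\end{ex}

\begin{ex}[Short paths across conjugate times]\label{grass}
Let $\SU(n)$ act on the Grassmannian of $k$-planes in $\mathbb C^n$, with $1\le k\le n/2$. Up to scale, Hofer's norm of $x$ is the sum of the $k$ largest eigenvalues of $-ix$ minus the sum of the $k$ smallest ones. The extreme points of $E$ are the conjugates of $i\diag(1,\dots,1,0,\dots,0,-1,\dots,-1)$, with $k$ entries equal to $1$ and $k$ entries equal to $-1$. Let
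$$
\gamma_t=e^{-ict/n}\diag(e^{ict},1,\dots,1),\qquad c>0,
$$
which has length $c$. An extreme point $a$ of $E$ belongs to $F(\gamma)$ exactly when $e_1\in V_1$. Up to the common shift $-c/n$, the final angles on $V_r$ vanish, and the $k$ final angles on $V_1$ add up to $c$. If $c\le2\pi k$, the latter are
$$
(2\pi,\dots,2\pi,\ c-2\pi m,\ 0,\dots,0),
$$
where $m<k$ is the number of initial entries $2\pi$ and $0\le c-2\pi m\le2\pi$. So $\tau_a(\gamma)=\min\{c,2\pi\}$ in this range, while $\tau_a(\gamma)>2\pi$ if $c>2\pi k$.

Therefore $\gamma$ is short if and only if $c\le2\pi k$. For $c=2\pi k$ it has $k-1$ conjugate times in $(0,1)$, and its length is at least $kR$, because $R\le2\pi$. By Theorem C, this circle action on the Grassmannian minimizes Hofer's length in its homotopy class during $k$ full turns, and afterwards it is not even a local minimum.
\end{ex}

\subsection{Lifts of short paths}

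In \cite[Remark 5.24]{lm} two questions are asked about a short path from $1$ to $e^z$, where $z$ lies in a convex domain $\mathbf D$ of injectivity of the exponential map. Do its logarithmic derivatives lie in a face together with $z$? Does it lift to $\mathbf D$? For simply connected $K$, the exponential map is a diffeomorphism from $\mathbf D=\{y:\rho(y)<2\pi\}$ onto its image, and it is singular on the boundary, so this is the largest possible domain. For simple groups both answers are then affirmative.

\begin{cor}
Let $K$ be simple and simply connected, and let $\gamma$ be a short path ending at $e^z$, with $\rho(z)<2\pi$. Then one functional norms $z$ and almost all the $x_t$, and $\gamma=e^\Gamma$ for an absolutely continuous curve $\Gamma$ in $\{y:\rho(y)<2\pi\}$.
\end{cor}
\begin{proof}
We can assume that $\gamma$ is not constant. Take $a\in F(\gamma)$ with $\tau_a(\gamma)\le2\pi$, so that $a\neq0$. Since $\z(e^z)=\z(z)$ and $Z(e^z)$ is connected, $\Log(e^z)=\{z\}$. Thus the vector $y$ of Proposition \ref{angles} is $z$, and $a$ norms $z$. The $y_t$ lie in the closed positive chamber, and the highest root $\theta$ satisfies $\theta(a)>0$. Hence $\rho(y_t)=\vartheta_\theta(t)\le\vartheta_\theta(1)=\rho(z)<2\pi$. As $\gamma_t$ is conjugate to $e^{y_t}$, the path stays in $\exp\mathbf D$.
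\end{proof}

It is also asked in \cite[Remark 5.25]{lm}, and again in \cite[Section 2.2]{lr}, whether the lift of a short path can fail to be short in $\k$. This does happen, even for the spectral norm, contrary to what is suggested in that remark.

\begin{ex}[A lift that is not short]
Give $\SU(3)$ the spectral norm. Let $u_t$, $t\in[0,T]$, be a path in $\SU(2)$ that starts at $1$ and consists of two segments of speed $1$ with linearly independent directions. Take $T$ small, and let
$$
\gamma_t=\diag(e^{2it},e^{-it}u_t).
$$
The eigenvalues of $-ix_t$ are $2,0,-2$, and the functional $x\mapsto-ix_{11}$ norms all the $x_t$. Its twist is small, so $\gamma$ is short, of length $2T$. Its lift is $\Gamma_t=\diag(2it,-it+\log u_t)$, and $\|\Gamma_T\|=2T$. On $\mathfrak{su}(2)$ the spectral norm is Euclidean, and the differential of the exponential map strictly shortens the non-radial vectors. So $\log u_t$ has speed greater than $1$ after the corner. There we have $\|\dot\Gamma_t\|>2$, while $\|\dot\Gamma_t\|=2$ before it. Thus $\Gamma$ is longer than the straight segment from $0$ to $\Gamma_T$.
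\end{ex}

\begin{thebibliography}{99}

\bibitem{as} A. Agrachev, Yu. Sachkov, \textit{Control theory from the geometric viewpoint}, Springer, 2004.

\bibitem{ags} J. Antezana, E. Ghiglioni, D. Stojanoff, \textit{Minimal curves in $U(n)$ and $Gl(n)^+$ with respect to the spectral and the trace norms}, arXiv:1907.03368.

\bibitem{alv} J. Antezana, G. Larotonda, A. Varela, \textit{Optimal paths for symmetric actions in the unitary group}, Comm. Math. Phys. 328 (2014), 481--497.

\bibitem{bp} M. Bialy, L. Polterovich, \textit{Geodesics of Hofer's metric on the group of Hamiltonian diffeomorphisms}, Duke Math. J. 76 (1994), 273--292.

\bibitem{bs} R. Bott, H. Samelson, \textit{Applications of the theory of Morse to symmetric spaces}, Amer. J. Math. 80 (1958), 964--1029.

\bibitem{bou} N. Bourbaki, \textit{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

\bibitem{crit} R. Crittenden, \textit{Minimum and conjugate points in symmetric spaces}, Canad. J. Math. 14 (1962), 320--328.

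\bibitem{kbg} N. Khaneja, R. Brockett, S. Glaser, \textit{Time optimal control in spin systems}, Phys. Rev. A 63 (2001), 032308.

\bibitem{lmc} F. Lalonde, D. McDuff, \textit{Hofer's $L^\infty$-geometry: energy and stability of Hamiltonian flows, I and II}, Invent. Math. 122 (1995), 1--33 and 35--69.

\bibitem{lar19} G. Larotonda, \textit{The metric geometry of infinite dimensional Lie groups and their homogeneous spaces}, Forum Math. 31 (2019); arXiv:1805.02631.

\bibitem{lar26} G. Larotonda, \textit{Short curves in homogeneous spaces of the unitary group for unitarily invariant norms}, arXiv:2610.31535.

\bibitem{lm} G. Larotonda, M. Miglioli, \textit{Hofer's metric in compact Lie groups}, Groups Geom. Dyn. 17 (2023); arXiv:1907.09843.

\bibitem{lr} G. Larotonda, I. Rey, \textit{Lie groups with a bi-invariant distance}, arXiv:2511.09699.

\bibitem{ms} D. McDuff, J. Slimowitz, \textit{Hofer--Zehnder capacity and length minimizing Hamiltonian paths}, Geom. Topol. 5 (2001), 799--830.

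\bibitem{mig} M. Miglioli, \textit{Geometry of spectral bounds of curves of unitary operators}, arXiv:2310.06331.

\bibitem{rock} R. T. Rockafellar, \textit{Convex analysis}, Princeton University Press, 1970.

\bibitem{sav} Y. Savelyev, \textit{Morse theory for the Hofer length functional}, arXiv:1308.3456.

\bibitem{ust} I. Ustilovsky, \textit{Conjugate points on geodesics of Hofer's metric}, Differential Geom. Appl. 6 (1996), 327--342.

\end{thebibliography}

\end{document}
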